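# A short proof that infinitely many strange attractors typically coexist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos and Rojas proved that a generic family in a sectionally dissipative Berger domain has infinitely many non-hyperbolic strange attractors at almost every parameter. We give a simpler proof. Two explicit translations close the homoclinic orbit, and the return map is then computed by a single substitution. The Lebesgue density theorem gives full measure.

## 1. Introduction

Let $\mathcal M$ be a compact manifold of dimension $m\ge3$, let $k\ge1$, and put $\mathbb I=[-1,1]$. A family $f=(f_a)_{a\in\mathbb I^k}$ of diffeomorphisms of $\mathcal M$ is $C^{d,r}$ if the derivatives $\partial_a^i\partial_z^jf_a(z)$ exist and are continuous for $i\le d$ and $i+j\le r$. The topology is that of uniform convergence of these derivatives. A $C^s$ family is one that is $C^s$ jointly in $(a,z)$. Lebesgue measure is written $|\cdot|$, and cubes have sides parallel to the axes.

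A *strange attractor* of $g$ is a compact invariant set $\Lambda$ with two properties:

- its stable set has non-empty interior;
- some $z\in\Lambda$ has a dense forward orbit in $\Lambda$ and satisfies $\|Dg^j(z)\|\ge e^{\varepsilon j}$ for some $\varepsilon>0$ and all $j\ge0$.

A periodic saddle is *sectionally dissipative* if the product of any two of its multipliers has modulus less than one. Its unstable manifold is then a curve.

A *persistent tangency* over an open set of parameters consists of the continuation $Q_a$ of such a saddle and a point $H_a$ of tangency between the stable and unstable manifolds of its orbit. The point $H_a$ is required to move along these manifolds in a $C^d$ way with $a$. An open set $\mathcal U$ of $C^{d,r}$ families is a *sectionally dissipative Berger domain* if, for every $f$ in a dense subset $\mathcal D\subset\mathcal U$, the cube $\mathbb I^k$ is covered by open balls over which $f$ has persistent tangencies.

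**Main Theorem.** *Let $3\le d<r\le\infty$, and let $\mathcal U$ be a sectionally dissipative $C^{d,r}$ Berger domain. There is a residual set $\mathcal R\subset\mathcal U$ such that, for every $f\in\mathcal R$ and almost every $a\in\mathbb I^k$, the diffeomorphism $f_a$ has infinitely many non-hyperbolic strange attractors.*

### Previous results

Building on Benedicks and Carleson [BC], Mora and Viana [MV] and Viana [V] found non-hyperbolic strange attractors in unfoldings of homoclinic tangencies. Colli [C] and Leal [L] obtained infinitely many of them for locally dense sets of diffeomorphisms. Berger [B1, B2] constructed open sets of families in which a generic family has infinitely many sinks at every parameter. Barrientos and Raibekas [BRa] defined Berger domains and treated invariant circles. Recently, Mints and Turaev [MT] showed that, among families meeting a sectionally dissipative Newhouse domain, those with infinitely many sinks over some open set of parameters are dense.

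For $3\le d<r-1$, the Main Theorem is Theorem A of Barrientos and Rojas [BR]. Theirs is the only earlier proof I know. I keep their central idea: unfold the persistent tangency by a parameter-dependent amount, so that the return maps become Hénon-like.

### What is new

1. **An explicit return map.** The proof in [BR] reduces to simple tangencies and uses a parametric version of the rescaling lemma of [GST], obtained by going through that lemma's proof again. It then solves for a splitting parameter and estimates its derivatives by induction. Here a preliminary perturbation makes the saddle linearizable. The perturbation (2) and the identity (4) below then replace those steps.

2. **A direct passage to full measure.** The inductive construction, the diagonal argument and the generalized Borel–Cantelli lemma of [BR] are replaced by one open dense condition for each rational cube and each integer.

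The proof also covers $d=r-1$. It checks the distortion bound on the determinant mentioned in [BR, footnote 2], and the measurability of the parameter sets.

As in [BR], the existence of attractors for a single nearly quadratic family is taken from Viana's theorem. No lemma of [BR] and no rescaling lemma is used.

## 2. The classical results we use

**Invariant manifolds** [HPS]. For a $C^d$ family with a hyperbolic periodic point, the local stable and unstable manifolds are graphs of functions that are $C^d$ jointly in the point and the parameter. These functions depend continuously on the family in the $C^d$ topology. They are $C^\infty$ if the family is.

**Linearization** (Sternberg [S]; with parameters, [T, IY]). Call a saddle *non-resonant* if its multipliers satisfy $|\lambda_i|\ne\prod_j|\lambda_j|^{n_j}$ for all $i$ and all integers $n_j\ge0$ with $\sum n_j\ge2$. Suppose that a $C^\infty$ family $g$ has a saddle $Q_a$ of period $\nu$ that is non-resonant at $a_0$, and let $s<\infty$. Then, for $a$ near $a_0$, there are charts centred at $Q_a$, jointly $C^s$ in the point and the parameter, in which $g_a^\nu$ is linear.

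**Viana's theorem.** Write $Z=(X,Y)\in\mathbb R^{m-1}\times\mathbb R$, and put
$$\Delta=[-2,2]^m,\qquad \Phi_\mu(X,Y)=(0,\,1-\mu Y^2).$$
*There are $\rho,c>0$ with the following property. Let $(F_\mu)_{\mu\in[1,3]}$ be a $C^3$ family of embeddings $\Delta\to\mathbb R^m$ such that*
$$\|F-\Phi\|_{C^3}<\rho,\qquad \big\|\nabla\log|\det DF_\mu|\big\|_{C^1}<\rho, \tag{H}$$
*where the norms and $\nabla$ refer to the variables $(\mu,Z)$. Then, for a set of $\mu\in(1,2)$ of measure at least $2c$, the set $\overline{W^u(P_\mu)}\subset\operatorname{int}\Delta$ is a non-hyperbolic strange attractor of $F_\mu$. Here $P_\mu$ is the saddle fixed point with $Y>0$.*

The theorem is due to [V], extending [BC, MV]. For the uniformity of $c$, see [DRV, pp. 52, 54], and also [C, §5] and [L, §3.2]. The same uniform version is used in [BR]. It is usually quoted without the second hypothesis in (H). Including that hypothesis only weakens what we assume.

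We also use an elementary fact.

**Packing.** If a collection of open sets covers more than half of a cube $B$, then finitely many disjoint closed cubes in $\operatorname{int}B$, each inside one of the open sets, fill more than half of $B$. To see this, take a large compact subset of the covered part of $\operatorname{int}B$. Then slightly shrink the cubes of a fine grid that meet it.

## 3. Windows

Put $\Delta'=[-12,12]^m$, so that $\Phi_\mu(\Delta)\subset\operatorname{int}\Delta'$. On a closed rectangular box $\Omega\subset\mathbb I^k$, let $\mu$ be the increasing affine function of the first coordinate $a_1$ with range $[1,3]$.

We call $\Omega$ a *window of period $\tau$* for a $C^3$ family $f$ if there is a $C^3$ family of embeddings $R_a:\Delta'\to\mathcal M$, $a\in\Omega$, such that:

- **(W1)** the sets $f_a^j(R_a\Delta)$, $0\le j<\tau$, are pairwise disjoint, and $f_a^\tau(R_a\Delta)\subset\operatorname{int}R_a\Delta'$;
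- **(W2)** for each fixed $(a_2,\dots,a_k)$, the maps $F=R_a^{-1}\circ f_a^\tau\circ R_a$, parametrized by $\mu$, satisfy (H).

By compactness, a window for $f$ is a window for every $C^3$-nearby family, with the same $R_a$.

Let $E_N(f)$ be the set of $a$ for which $f_a$ has a hyperbolic periodic orbit $O$ such that $\overline{W^u(O)}$ is a non-hyperbolic strange attractor with at least $N$ connected components. Each such attractor has finitely many components. Hence, if $a\in\bigcap_NE_N(f)$, then $f_a$ has infinitely many non-hyperbolic strange attractors.

**Lemma 1.** *The set $E_N(f)$ is measurable. If $\Omega$ is a window of period $\tau\ge N$, then $|E_N(f)\cap\Omega|\ge c|\Omega|$.*

*Proof.* The hyperbolic periodic orbits lie on countably many continuous branches $a\mapsto O_a$. Along a branch, $\Lambda_a=\overline{W^u(O_a)}$ is lower semicontinuous in $a$, hence Borel for the Hausdorff metric. Being hyperbolic and having at least $N$ components are open conditions on the pair consisting of a parameter and a compact invariant set. They therefore define Borel sets of parameters.

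The existence of a dense orbit with exponential growth defines a projection of a Borel set. The condition that the stable set contain a given member of a countable base defines the complement of such a projection. Projections of Borel sets are Lebesgue measurable, so $E_N(f)$ is measurable.

By Viana's theorem and Fubini's theorem, it remains to show that $a\in E_N(f)$ whenever $a\in\Omega$ and the corresponding $F$ has the attractor $\Lambda_0=\overline{W^u(P_\mu)}$. The set
$$\Lambda=\bigcup_{0\le j<\tau}f_a^j(R_a\Lambda_0)$$
is the closure of the unstable manifold of the orbit of $R_aP_\mu$. By (W1) it has exactly $\tau$ components. Like $\Lambda_0$, it is non-hyperbolic and its stable set has interior. It also contains a point $z$ with dense orbit and $\|Df_a^j(z)\|\ge Ce^{2\varepsilon j}$, for some $C,\varepsilon>0$.

To remove $C$, choose $i\ge0$ minimizing $e^{-\varepsilon i}\|Df_a^i(z)\|$. Then $f_a^i(z)$ also has dense orbit, and
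$$\|Df_a^j(f_a^iz)\|\ge\frac{\|Df_a^{i+j}(z)\|}{\|Df_a^i(z)\|}\ge e^{\varepsilon j}.\qquad\square$$

## 4. Preparing the tangency

Call $a_0$ *regular* for a $C^\infty$ family $g$ if $g$ has a $C^\infty$ persistent tangency near $a_0$ such that, at $a_0$, the saddle is non-resonant and the tangency is quadratic.

**Lemma 2.** *Let $\mathcal V\subset\mathcal U$ be open and non-empty, and let $B\subset\mathbb I^k$ be a cube. There is a $C^\infty$ family in $\mathcal V$ whose regular parameters fill more than half of $B$.*

*Proof.* Take $f\in\mathcal D\cap\mathcal V$. Near any parameter it has a persistent tangency $(Q_a,H_a)$, and $H_a$ is isolated in the closure of its orbit. Locally in $a$ we can therefore fix:

- a coordinate ball $V_0\ni Q_a$ whose closure contains no other point of the orbit of $Q_a$;
- a coordinate ball $V\ni H_a$ whose closure contains no other point of the orbit closure of $H_a$;
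- a constant vector $e_0$, in the coordinates of $V$, transverse to the stable manifold at $H_a$.

By packing, more than half of $B$ is filled by finitely many closed cubes $K$ with disjoint compact neighbourhoods $K'$ on which such choices are valid. Fix smooth cut-off functions $\chi_0$ and $\chi$, supported in $K'\times V_0$ and $K'\times V$, and equal to $1$ near the graphs of $Q$ and $H$ over $K$, respectively.

Let $g$ be a $C^\infty$ family very close to $f$. We modify it over each $K'$ separately.

*Removing resonances.* Let $Q'_a$ be the continuation of the saddle for $g$. Compose $g_a$ on the left with
$$z\mapsto z+t\,\chi_0(a,z)(z-Q'_a).$$
For $a\in K$, this multiplies every multiplier by $1+t$. For fixed $a$, each resonance then holds for at most one $t>-1$. By Fubini's theorem there are arbitrarily small $t$ for which the saddle is non-resonant at almost every $a\in K$. Fix such a $t$ and call the new family $g$ again. Its saddle is still sectionally dissipative.

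*Restoring the tangency.* Since $d<r$, the tangent maps $Tf_a$ form a $C^d$ family on $T\mathcal M$, depending continuously on $f$. The point $(Q_a,0)$ is a hyperbolic periodic point of $Tf_a$, and its invariant manifolds are $TW^s(Q_a)$ and $TW^u(Q_a)$. So the invariant manifold theorem applies to these tangent bundles. In particular, we can choose a vector $v_a\ne0$ tangent to the unstable manifold at $H_a$ and $C^d$ in $a$. It is tangent to the stable manifold too.

Write $(H_a,v_a)$ as a fixed iterate of a point on the local unstable graph of $Tf_a$. Approximate the graph coordinates of that point by $C^\infty$ functions of $a$, and use the graph and the iterate of $Tg_a$ instead. Do the same on the stable side. This gives $C^\infty$ families
$$(H^u_a,v^u_a),\qquad (H^s_a,v^s_a)$$
of tangent vectors to the unstable and stable manifolds for $g_a$. By taking $g$ close to $f$, we can make both as $C^d$-close to $(H_a,v_a)$ as we wish. The points $g_a^{-j}(H^u_a)$ and $g_a^j(H^s_a)$, $j\ge1$, then stay away from $\overline V$.

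In the coordinates of $V$, put $\xi_a(z)=\langle z-H_a^u,v_a^u\rangle/\|v_a^u\|^2$ and
$$h_a(z)=z+\chi(a,z)\Big[H^s_a-H^u_a+\xi_a(z)(v^s_a-v^u_a)+t'\,\xi_a(z)^2e_0\Big].$$
For small $t'$, the bracket is a polynomial in $z$ whose coefficients are $C^d$-small in $a$. The cut-off was fixed beforehand, so we may assume that the $C^\infty$ family $(h_a\circ g_a)$ lies in $\mathcal V$.

For $a\in K$, passing from $g_a$ to $h_a\circ g_a$ changes neither the map near the periodic orbit nor the germ of the stable manifold at $H^s_a$. It replaces the germ of the unstable curve at $H^u_a$ by its image under $h_a$. Since $Th_a(H^u_a,v^u_a)=(H^s_a,v^s_a)$, we obtain a $C^\infty$ persistent tangency at $H^s_a$ over $\operatorname{int}K$.

The last term in the bracket adds $2t'e_0$ to the second derivative of the unstable curve, and $e_0$ is transverse to the stable manifold. So, for each $a$, the tangency is quadratic for all but at most one $t'$. By Fubini's theorem we can choose $t'$ so that almost every $a\in K$ is regular. $\square$

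## 5. Closing the orbit

**Lemma 3.** *Let $a_0$ be regular for $g$, and let $3\le s<\infty$. Then $a_0$ has an open neighbourhood $J$ with the following property. For every closed cube $K\subset J$ and every neighbourhood $K'$ of $K$, there are $C^s$ families $g^{(n)}$ such that:*

- *$g^{(n)}\to g$ in $C^s$, and $g^{(n)}_a=g_a$ for $a\notin K'$;*
- *for large $n$, finitely many disjoint windows for $g^{(n)}$, contained in $K$ and of period at least $n$, fill more than a third of $K$.*

*Proof.* We shrink $J$ as needed, so that all estimates are uniform in $a\in J$, and we assume $K'\subset J$. The dependence on $a$ is mostly omitted from the notation.

*Coordinates.* Let $\nu$ be the period of the saddle. Take $C^{s+3}$ linearizing coordinates $(x,y)\in\mathbb R^{m-1}\times\mathbb R$ adapted to the stable and unstable spaces. In them, $g_a^\nu$ is
$$L(x,y)=(Ax,\gamma y),\qquad |\gamma|>1.$$
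By sectional dissipativity, there is a constant $\theta<1$ larger than the spectral radius of $\gamma A$.

Choose points $p\in\{x=0\}$ and $q=g_a^\ell(p)\in\{y=0\}$ on the orbit of tangency, with $\ell\ge1$ fixed. Take them so close to $0$ that all the points $L^{-j}p$ and $L^jq$, $j\ge0$, lie in the domain of linearization. Put $G(w)=g_a^\ell(p+w)-q$. The tangency is quadratic, so Taylor's formula with integral remainder gives
$$G(x,y)=\big(\alpha x+\beta y,\ -by^2+\delta x+\kappa y^3\big).\tag{1}$$
Here $b\neq0$ is a $C^s$ function of $a$, and $\alpha,\beta,\delta,\kappa$ are $C^s$ matrix functions of $(a,x,y)$ of the appropriate sizes.

Call a sequence of functions of $a$ *exponentially small* if its $C^s$ norm is $O(\sigma^n)$ for some $\sigma<1$. If a $C^s$ matrix function $C(a)$ has spectral radius uniformly less than some $\sigma<1$, then $C^n$ is exponentially small. This follows by differentiating
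$$C(a)^n=\frac1{2\pi i}\oint_{|\zeta|=\sigma}\zeta^n\,(\zeta-C(a))^{-1}\,d\zeta .$$
In particular, $A^n$, $\gamma^{-n}$, $\theta^n$ and $(\gamma A/\theta)^n$ are exponentially small.

*The perturbation.* Fix a smooth, positive, $4$-periodic function $\phi$ with $\phi(t)=t$ on $[1,3]$. Put
$$\mu=\phi(n^2a_1),\qquad S(X,Y)=\frac{\mu}{b}\big(\theta^n\gamma^{-2n}X,\ \gamma^{-n}Y\big),\qquad R_a(Z)=p+SZ.$$

Choose disjoint balls $V_p\ni p$ and $V_q\ni q$ whose closures contain no other point of the closure of the homoclinic orbit. Fix cut-off functions $\chi_p$ and $\chi_q$, independent of $n$, supported in $K'\times V_p$ and $K'\times V_q$, and equal to $1$ near the graphs of $p$ and $q$ over $K$. Define $g^{(n)}_a=h_a\circ g_a$, where now
$$h_a(z)=z+\chi_q(a,z)\,L^{-n}p+\chi_p(a,z)\,\big(S(0,1)-L^nq\big).\tag{2}$$
Since $\|\mu\|_{C^s}=O(n^{2s})$, the matrix $S$ and both translation vectors are exponentially small. Hence $g^{(n)}\to g$ in $C^s$.

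*The return map.* Let $a\in K$ and $Z\in\Delta$, and let $n$ be large. The $g^{(n)}_a$-orbit of $p+SZ$ follows the orbit of $p$ for $\ell$ steps. After the first translation it is at $q+L^{-n}p+G(SZ)$. The images of this point under $L^j$ are
$$L^jq+L^{j-n}p+L^jG(SZ),\qquad 0\le j\le n.\tag{3}$$
By (1), $G(SZ)=\big(O(|\gamma|^{-n}),O(|\gamma|^{-2n})\big)$. So the last term in (3) is $O(|\gamma|^{-n})$, uniformly in $j$. The point (3) is thus $o(1)$-close to $L^jq$ for $j\le n/2$, and to $L^{j-n}p$ for $j\ge n/2$.

The orbit therefore follows the forward orbit of $q$ and then the backward orbit of $p$. This includes the iterates between consecutive applications of $L=g_a^\nu$. Up to time $\tau=\ell+n\nu$, it visits $V_q$ only at time $\ell$, and $V_p$ only at times $0$ and $\tau$. In particular, the first $\tau$ images of $R_a\Delta$ are pairwise disjoint.

At time $\tau$, the second translation takes the orbit to $p+S(0,1)+L^nG(SZ)$. The rescaled return map is therefore $F(Z)=(0,1)+S^{-1}L^nG(SZ)$. Substituting (1) gives
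$$F(X,Y)=\Big(A^n\alpha X+(\gamma A/\theta)^n\beta Y,\ \ 1-\mu Y^2+\theta^n\delta X+\gamma^{-n}(\mu/b)^2\kappa Y^3\Big),\tag{4}$$
where $\alpha,\beta,\delta,\kappa$ are evaluated at $(a,SZ)$.

*The windows.* Consider the slabs
$$\Omega_i=\{a\in K:\ n^2a_1-4i\in[1,3]\},\qquad i\in\mathbb Z,$$
keeping only those of full width $2n^{-2}$. They are disjoint, and the proportion of $K$ that they fill tends to $1/2$.

On $\Omega_i$ we have $\mu=n^2a_1-4i$, so $\partial_\mu=n^{-2}\partial_{a_1}$. The derivatives of orders $1$ to $3$ of $(a,SZ)$ with respect to $(\mu,Z)$ thus tend to zero. By (4), each term of $F-\Phi$ is an exponentially small factor times a function bounded in $C^3$. Hence $\|F-\Phi\|_{C^3}\to0$, and in particular $F(\Delta)\subset\operatorname{int}\Delta'$.

Finally,
$$\log|\det DF(Z)|=n\log|\det L|+\log|\det DG(SZ)|.$$
The first term depends only on $a$, and its first two $\mu$-derivatives are $O(1/n)$. The second is a fixed $C^2$ function of $(a,SZ)$, so its first two derivatives in $(\mu,Z)$ tend to zero.

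All these limits are uniform in $i$ and $(a_2,\dots,a_k)$. Thus, for large $n$, every retained slab satisfies (W1) and (W2) with period $\tau\ge n$. $\square$

## 6. Proof of the Main Theorem

For a cube $B\subset\mathbb I^k$ and $N\ge1$, let $\mathcal O(B,N)$ be the set of $f\in\mathcal U$ that have finitely many disjoint windows in $B$, of periods at least $N$ and total volume greater than $|B|/6$. This set is open because $d\ge3$.

To prove that it is dense, let $\mathcal V\subset\mathcal U$ be open and non-empty. Take $g\in\mathcal V$ from Lemma 2. Choose a finite $s\ge3$ such that every $C^\infty$ family sufficiently $C^s$-close to $g$ lies in $\mathcal V$.

The neighbourhoods $J$ given by Lemma 3 cover more than half of $B$. By packing, more than half of $B$ is filled by finitely many disjoint closed cubes $K\subset B$, each inside some $J$. Apply Lemma 3 to all of them, with disjoint neighbourhoods $K'$ and with $n\ge N$ large. We get a family, arbitrarily $C^s$-close to $g$, whose windows fill more than a sixth of $B$. A close $C^\infty$ approximation keeps these windows and lies in $\mathcal V$. So $\mathcal O(B,N)$ is dense.

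Let $\mathcal R$ be the intersection of the sets $\mathcal O(B,N)$ over all $N$ and all cubes $B$ with rational vertices. It is residual in $\mathcal U$. For $f\in\mathcal R$, Lemma 1 gives
$$|E_N(f)\cap B|\ge\frac c6\,|B|$$
for every rational cube $B\subset\mathbb I^k$, and hence for every cube. The complement of $E_N(f)$ in $\mathbb I^k$ therefore has no density point, so it is null by the Lebesgue density theorem.

Thus $\bigcap_NE_N(f)$ has full measure. For each $a$ in this set, $f_a$ has infinitely many non-hyperbolic strange attractors. $\blacksquare$

**Remark.** The attractors can be chosen pairwise disjoint. After halving $c$, we may assume that the parameters in Viana's theorem are uniformly bounded away from $2$. For small $\rho$ and $\eta$, the map $F_\mu$ then sends the box $\{Z\in\Delta:|Y|\le1+\eta\}\ni P_\mu$ into its interior. So we may add an open condition to the definition of $E_N(f)$: a point of $O$, of period $\tau$, has a compact neighbourhood $U$ such that $U,\dots,f_a^{\tau-1}U$ are disjoint and $f_a^\tau U\subset\operatorname{int}U$.

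Suppose that two such attractors $\Lambda$ and $\Lambda'$, with periods $\tau$ and $\tau'$, meet. The dense orbit of $\Lambda'$ then enters $U$, so $\Lambda'\subset\bigcup_{j<\tau}f_a^jU$ and $\tau$ divides $\tau'$. By symmetry, $\tau=\tau'$. Attractors of different periods are therefore disjoint.
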